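# The local dimension of the set of univoque bases: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allaart and Kong determined the left, right and two-sided local Hausdorff dimension of the set of univoque bases at every point. We give a short proof of their theorem that uses only the classical lexicographic descriptions of this set. One count of loops gives both bounds on the dimension, at all levels of the plateau hierarchy and for all alphabets.

## 1. The theorem

Fix $M\ge1$. Words and sequences have letters in $\{0,\dots,M\}$. We write $\prec$ for the lexicographic order, $\sigma$ for the shift, $\epsilon$ for the empty word, and $x|_n$ for the prefix of length $n$. A bar denotes the reflection $d\mapsto M-d$. The words $w^\pm$ are obtained by adding $\pm1$ to the last letter of $w$, and $\bar w^+$ means $(\bar w)^+$. "Periodic" means purely periodic.

Let $\mathscr U$ be the set of $q\in(1,M+1]$ for which exactly one sequence satisfies $\sum d_iq^{-i}=1$. Put
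$$f_-(q)=\lim_{\delta\downarrow0}\dim_H(\mathscr U\cap(q-\delta,q)),\qquad f_+(q)=\lim_{\delta\downarrow0}\dim_H(\mathscr U\cap(q,q+\delta)).$$
The two-sided local dimension is $f=\max(f_-,f_+)$.

The quasi-greedy expansion $\alpha(q)$ of $1$ is defined recursively: $\alpha_n(q)$ is the largest letter with $\sum_{i\le n}\alpha_i(q)q^{-i}<1$. Set
$$V_q=\{x:\ \overline{\alpha(q)}\preceq\sigma^nx\preceq\alpha(q)\text{ for all }n\ge0\},$$
and define $U_q$ in the same way with strict inequalities. Let $V_q(w)$ and $U_q(w)$ consist of their elements beginning with $w$. The entropy $h(X)$ is the exponential growth rate of the number of factors of length $n$ of sequences in $X$.

A word $w$ of length $m\ge0$ is a **stem** if
$$\bar w|_{m-i}\prec w_{i+1}\dots w_m\preceq w|_{m-i}\qquad(0\le i<m).$$
Its **window** is the interval $I_w=(q_L,q_R]$ given by
$$I_\epsilon=(1,M+1],\qquad I_w=\{q:\ (w^-)^\infty\prec\alpha(q)\preceq w(\bar w^+)^\infty\}\quad(w\ne\epsilon).$$
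For odd $M$, call the one-letter stem $(M+1)/2$ *exceptional*. The admissible words of [1] are exactly the words $w^-$ with $w$ a nonempty, non-exceptional stem. The closures of the corresponding windows are the **basic intervals**; the two bounding sequences are the expansions of their endpoints.

Define $D\epsilon$ to be the letter $\lfloor M/2\rfloor+1$, and $Dw=w\bar w^+$ for $w\neq\epsilon$. The de Vries–Komornik number $c_w$ of a stem $w$ is given by $\alpha(c_w)=\lim_kD^kw$.

The **relative plateaus** form a tree. The root is $[1,M+1]$, with stem $\epsilon$. The children of a plateau $J=[q_L,q_R]$ with stem $w$ are the maximal basic intervals in $[c_w,q_R]$. We write $U_q(J)=U_q(w)$. The set $\mathscr C$ consists of the numbers $c_w$ of all plateaus, together with the points that lie in plateaus of every generation.

**Theorem** (Allaart–Kong [1, Theorem 1]). *Let $q\in\overline{\mathscr U}$.*

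(i) *$f(q)=0\iff f_-(q)=0\iff q\in\mathscr C$.*

(ii) *Suppose $q\notin\mathscr C$. Let $J_-$ and $J_+$ be the smallest relative plateaus with $q\in(q_L,q_R]$ and $q\in(q_L,q_R)$, respectively. Then*
$$f_-(q)=\frac{h(U_q(J_-))}{\log q}>0,\qquad f(q)=\frac{h(U_q(J_+))}{\log q}>0.$$
*Moreover, $f_+(q)=f(q)$ if $q\in\mathscr U$, and $f_+(q)=0$ otherwise.*

At $q=M+1$ there is no $J_+$, and trivially $f_+=0$ and $f=f_-$. The assertions in (ii) about $f$ and $f_+$ are therefore meant for $q<M+1$.

### Previous work

Kalle, Kong, Li and Lü [2] found the local dimension of the bifurcation set of $q\mapsto h(U_q)$. Allaart, Baker and Kong [3] proved the formulas in (ii) when the plateau is the root, and computed the dimension of $\mathscr U$ in a child of the root.

The proof in [1], the only proof of the full theorem known to me, reduces the general case to [3]. It renormalizes each plateau to the alphabet $\{0,1\}$ and proves Hölder estimates for the induced map on bases. In turn, [3] uses the continuity of the entropy [4, 5] and the theory of transitivity and entropy plateaus of [6], later shortened in [7]. Analogues for the doubling map are proved by tuning in [8, 9].

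### What is new

The contribution is the proof, which uses none of those results and no renormalization map on bases. Its core is Section 4. Every word can be steered back to one state of a simple automaton. The loops at that state both bound the entropy from above and generate Cantor sets in $\mathscr U$ just to the left of $q$. The formula for $f_+$ then follows from the formula for $f_-$.

In [1] the children of the root are also described, using [6], as the plateaus of the entropy function. The proof does not need this description. The appendix derives it, so that even the equivalence of the two definitions does not rest on [6].

Several ideas have precedents. The automaton is Hofbauer's diagram [10]; see also [11]. Splitting off a tail of small entropy is as in [10, 12]. Lemma 5 is related to the connecting words of [1, 6, 7], and the prefix in Proposition 6 plays the role of the dominant strings of [8]. Lemmas 1–3 are elementary and essentially known; we prove them in the form we need.

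## 2. Preliminaries

We use three classical facts.

* **(F1)** [13] The map $\alpha$ is an increasing bijection from $(1,M+1]$ onto the sequences $x$ that do not end in $0^\infty$ and satisfy $\sigma^nx\preceq x$ for all $n$.
* **(F2)** [13, 14] A base $q$ lies in $\overline{\mathscr U}$ if and only if $\sigma^n\alpha(q)\succ\overline{\alpha(q)}$ for all $n\ge0$. Such a base $q<M+1$ lies in $\mathscr U$ if and only if $\alpha(q)$ is not periodic.
* **(F3)** [15] The smallest element of $\mathscr U$ is $q_{KL}:=c_\epsilon$.

By (F1), if $\alpha(q)$ begins with a nonempty word $a$, then $\alpha(q)\preceq a\,\alpha(q)$. Iterating gives
$$\alpha(q)\preceq a^\infty.\tag{1}$$
Hence, for a nonempty stem $w$,
$$q\in I_w\iff \alpha(q)\text{ begins with }w\ \text{ and }\ \sigma^{|w|}\alpha(q)\preceq(\bar w^+)^\infty.\tag{2}$$
The right endpoint of a basic interval has a non-periodic expansion, because $w=\bar w^+$ only for the exceptional stem.

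Let $g(X)=\limsup_n\frac1n\log\#\{x|_n:x\in X\}$, with the convention $g(\emptyset)=h(\emptyset)=0$. Put
$$G_w(q)=g(V_q(w)).$$

**Lemma 1.** *There are $c,C>0$, depending only on $M$, with the following property. If $q_{KL}\le p<r$ and $\alpha(p),\alpha(r)$ first differ at position $n$, then $r-p\le Cp^{-n}$. If moreover $0^K$ does not occur in $\alpha(r)$, then $r-p\ge cr^{-n-K}$.*

*Proof.* Let $P(t)=\sum_{i\le n}\alpha_i(r)t^{-i}$. The definition of $\alpha$ gives
$$0\le P(p)-1\le Mp^{-n},\qquad 0<1-P(r)\le Mp^{-n}/(q_{KL}-1).$$
Under the extra hypothesis, $1-P(r)\ge r^{-n-K}$. On $[q_{KL},M+1]$ we have $(M+1)^{-2}\le|P'|\le M(q_{KL}-1)^{-2}$. Apply the mean value theorem. ∎

If $p<r$ lie in $I_w$, then $\alpha$ maps $\mathscr U\cap[p,r]$ into $V_r(w)$. Grouping bases by the first $n$ letters of their expansions, we obtain from Lemma 1
$$\dim_H(\mathscr U\cap[p,r])\le \frac{G_w(r)}{\log p}.\tag{3}$$

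## 3. Windows

**Lemma 2.** *Let $w$ be a stem.*

(a) *$Dw$ is a stem, and $c_w\in I_{D^kw}$ for all $k\ge0$.*

(b) *If $v$ is a longer stem and $I_v$ meets $I_w$, then $I_v\subset I_w$. For $w\ne\epsilon$, $I_v$ lies in the interior of $I_w$.*

(c) *In (b), either $v=D^kw$ for some $k$, or $I_v$ lies to the right of $c_w$.*

*Proof.* (a) Clearly $D\epsilon$ is a stem. Let $m=|w|\ge1$. Reflecting the stem inequalities for $w$ and adding $1$ to the last letter gives the inequalities for the suffixes of $\bar w^+$. A suffix $w_{i+1}\dots w_m\bar w^+$ satisfies the lower inequality within its first $m-i$ letters. For $i\ge1$, its upper inequality follows from $w_{i+1}\dots w_m\preceq w|_{m-i}$ and $\bar w|_i\prec w_{m-i+1}\dots w_m$.

For nonempty $u=D^kw$, the sequence $\alpha(c_w)$ begins with $D^2u=u\bar u^+\bar uu$. So $c_w\in I_u$ by (2).

(b) Let $w\ne\epsilon$ and $z=w(\bar w^+)^\infty$. Then $v$ begins with $w$ and $v\preceq z|_{|v|}$. It suffices to show $v(\bar v^+)^\infty\prec z$, which is clear unless $v$ is a prefix of $z$. In that case $v=w(\bar w^+)^k$, since an incomplete last block would be a suffix of $v$ and a prefix of $\bar v$. Now $v(\bar v^+)^\infty$ begins with $v\bar w$, whereas $z$ begins with $v\bar w^+$.

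(c) Take the largest $k$ such that $u=D^kw$ is a prefix of $v$, and suppose $v=us$ with $s\ne\epsilon$. It suffices to show that $v$ and $Du$ differ at some position, with $v$ larger at the first difference. For $u=\epsilon$ this follows from $v_1>\bar v_1$ and $v_1\ne D\epsilon$.

Let $u\ne\epsilon$, and suppose first that $v$ begins with $u\bar u$. Every factor of $v$ lies weakly between the prefixes of $\bar v$ and $v$ of the same length. So, as far as $v$ extends, each $u$ is followed by $\bar u$ and each $\bar u$ by $u$. Then $s$ is a prefix of $\bar v$, which is impossible for a stem.

Thus $s$ does not begin with $\bar u$. Since $s\succ\bar v|_{|s|}$, it first differs from $\bar u$ at a position at most $|u|$, where it is larger. By the choice of $k$ it does not begin with $\bar u^+$, so it also exceeds $\bar u^+$ there. ∎

**Lemma 3.** *Let $q\in I_w$.*

(a) *$h(V_q(w))=G_w(q)$, and $G_w(q)\le(\log2)/|w|$ if $w\ne\epsilon$.*

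(b) *If $p_k\downarrow q$ in $I_w$ and $\alpha(p_k)\to\alpha(q)$, then $G_w(p_k)\to G_w(q)$.*

(c) *If $q\in I_{Dw}$, then $G_w(q)=G_{Dw}(q)$.*

*Proof.* We use the following observation.

$(*)$ If each element of $X$ is either a fixed sequence $z$, or a prefix of $z$ followed by an element of $Y\cup\bar Y$, then $g(X)\le g(Y)$.

(a) Let $m=|w|\ge1$ and $T=\{x\in V_q:x\succeq(w^-)^\infty\}\supset V_q(w)$. Every $x\in T$ satisfies $(w^-)^\infty\preceq x\preceq w(\overline{w^-})^\infty$, so
$$T\subset w^-T\cup w\bar T.$$
This gives $g(T)\le(\log 2)/m$ and, by $(*)$, $g(T)=G_w(q)$. It also shows that the compact set $K_q=\bigcup_{0\le j<m}\sigma^j(T\cup\bar T)$ satisfies $\sigma K_q\subset K_q$. Hence
$$G_w(q)\le h(V_q(w))\le h(K_q)=g(K_q)=g(T)=G_w(q).$$
For $w=\epsilon$, take $K_q=T=V_q$.

(b) The compact sets $K_{p_k}$ decrease to $K_q$. For each $n$ they therefore eventually have the same factors of length $n$ as $K_q$; let $b_n$ be their number. Submultiplicativity gives $\limsup_k h(K_{p_k})\le\frac1n\log\max(b_n,1)$. Let $n\to\infty$. The reverse inequality is monotonicity.

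(c) Let $w\ne\epsilon$. In a sequence of $V_q$, the word $w$ is followed by $\bar w$ or $\bar w^+$, and $\bar w$ is followed by $w$ or $w^-$. Apply $(*)$ with $z=(w\bar w)^\infty$ and $Y=V_q(Dw)\subset V_q(w)$. For $w=\epsilon$, the only possible letters are $D\epsilon$, its reflection and $\lfloor M/2\rfloor$, so take $z=\lfloor M/2\rfloor^\infty$. ∎

## 4. Two counters and the left local dimension

Fix $q\in\overline{\mathscr U}$ and write $\alpha=\alpha(q)$. A word is **legal** if each of its factors $t$ satisfies $\bar\alpha|_{|t|}\preceq t\preceq\alpha|_{|t|}$. Thus $V_q$ consists of the sequences whose prefixes are all legal, and $\alpha\in V_q$.

The **state** of a legal word is the pair of counters $(i,j)$, where $i$ and $j$ are the largest integers such that the word ends in $\alpha|_i$ and in $\bar\alpha|_j$. Its **height** is $\max(i,j)$.

**Rule.** *In state $(i,j)$, a letter $d$ may be appended if and only if $\bar\alpha_{j+1}\le d\le\alpha_{i+1}$. The first counter becomes $i+1$ if $d=\alpha_{i+1}$, and $0$ otherwise. The second becomes $j+1$ if $d=\bar\alpha_{j+1}$, and $0$ otherwise.*

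Indeed, the upper constraints are $d\le\alpha_{k+1}$, one for each suffix of the form $\alpha|_k$. For such $k$, the word $(\alpha|_k)\alpha_{i+1}$ is a factor of $\alpha$, so $\alpha_{i+1}\le\alpha_{k+1}$. Hence $d\le\alpha_{i+1}$ is the strongest constraint, and a smaller letter continues no match. The second counter is symmetric.

Reflection swaps the counters. A word of height $n$ has the same state as its last $n$ letters, which form $\alpha|_n$ or $\bar\alpha|_n$. So *the height determines the legal continuations, up to reflection*. Also, $\alpha|_n$ has state $(n,0)$ exactly when it is a stem.

**Lemma 4.** *Every legal word has a legal extension after which at least two letters are allowed. Consequently, $h(U_q(w))=G_w(q)$ whenever $q\in I_w$.*

*Proof.* By symmetry, assume the word has the state $(i,j)$ of $\alpha|_i$. Continue it by $\sigma^i\alpha$. If only one letter were allowed at each step, the second counter would never be reset. Then $\sigma^{i-j}\alpha=\bar\alpha$, contrary to (F2).

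It follows that every legal word begins uncountably many elements of $V_q$. The set $V_q\setminus U_q$ is countable, since its elements end in $\alpha$ or $\bar\alpha$. So $U_q(w)$ and $V_q(w)$ have the same factors, and Lemma 3(a) applies. ∎

For the rest of this section, assume that $q$ lies in only finitely many windows. Let $w$ be the longest stem with $q\in I_w$, and put $m=|w|$.

**Lemma 5.** *Every legal word has a legal extension of height $m$.*

*Proof.* When two or more letters are allowed, each resets a counter. So by Lemma 4 the word has extensions with a zero counter. Choose one of minimal height $n$. By symmetry assume its state is $(n,0)$, so that $u=\alpha|_n$ is a stem.

Suppose $n>m$. Then $q\notin I_u$, so $(\bar u^+)^\infty\prec\sigma^n\alpha$ by (2). Append the letters of $(\bar u^+)^\infty$ up to and including the first disagreement with $\sigma^n\alpha$. By the Rule, all these letters are allowed, the second counter cycles through $0,1,\dots,n-1$, and the last letter resets the first counter. We reach a state $(0,j)$ with $j<n$, contradicting minimality.

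Hence $n\le m$. Now append $\alpha_{n+1}\dots\alpha_m$. ∎

**Proposition 6.** $f_-(q)\log q=G_w(q)>0$.

*Proof.* Call a word $s$ a **loop** if $ws$ is legal and has height $m$. Let $\ell_L$ be the number of loops of length $L$, and put
$$\lambda=\sup_{L\ge1}\frac{\log\ell_L}{L}.$$
Every legal word of height $m$ has exactly $\ell_L$ continuations of length $L$ that end at height $m$, namely the loops or their reflections. By (3), $f_-(q)\log q\le G_w(q)$. It remains to prove
$$\lambda>0,\qquad G_w(q)\le\lambda,\qquad\lambda\le f_-(q)\log q.$$

*Step 1: $\lambda>0$.* By Lemmas 4 and 5 there are two loops, neither a prefix of the other. Concatenate them in both orders, reflecting the second factor when necessary. This gives two different loops of the same length.

*Step 2: $G_w(q)\le\lambda$.* Fix $N>m$. By Lemma 5 there is an $R$ such that every legal word of height at most $N$ can reach height $m$ within $R$ letters.

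Write a legal word of length $n$ beginning with $w$ as $st$, where $s$ is its longest prefix of height at most $N$. Then $s$ is a prefix of a word consisting of $w$ and a loop of length at most $n+R$. So there are at most $(n+1)(n+R+1)e^{\lambda(n+R)}$ possibilities for $s$.

Each letter of $t$ leads to a height above $N$, so it increments a counter that is already at least $N$. There are at most two such letters. If there are two, either choice resets the other counter, and then there is no choice for the next $N$ letters. Given $s$, there are thus at most $2^{1+n/N}$ possibilities for $t$.

Hence $G_w(q)\le\lambda+(\log2)/N$. Let $N\to\infty$.

*Step 3: $\lambda\le f_-(q)\log q$.* Fix $L$ with $\ell_L\ge2$, and any $n>m+L$. By Lemma 5 there is a legal word of height $m$ beginning with $\alpha|_n$. Let $u$ be a *shortest* one. Let $X$ be the set of $x\in V_q(u)$ whose prefixes of length $|u|+kL$ have height $m$ for all $k\ge0$.

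In any $x\in X$, neither $\alpha|_n$ nor $\bar\alpha|_n$ occurs anywhere but at the start. An occurrence ending after $u$ is impossible, since the heights there are at most $m+L<n$. A non-initial occurrence inside $u$ would begin a proper suffix of $u$ of height $m$. That suffix or its reflection would contradict the choice of $u$. Therefore
$$\bar x|_n\prec(\sigma^kx)|_n\prec x|_n=\alpha|_n\qquad(k\ge1).$$
By (F1) and (F2), $x=\alpha(p)$ for some $p\in\mathscr U$. The word $0^n$ does not occur in $x$. Also $x\preceq\alpha$, and $x\ne\alpha$ because $u$ has height $m<|u|$. By Lemma 1, these bases $p$ form a set
$$E\subset\mathscr U\cap[q-Cq_{KL}^{-n},\,q).$$

The prefixes of length $|u|+kL$ divide $E$ into $\ell_L^k$ pieces, each of which splits into $\ell_L$ pieces at the next level. By Lemma 1, different pieces of level $k$ are at distance at least $cq^{-|u|-n}q^{-kL}$. Give each of them mass $\ell_L^{-k}$. The mass distribution principle yields
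$$\dim_HE\ge\frac{\log\ell_L}{L\log q}.$$
Let $n\to\infty$, and then take the supremum over $L$. ∎

## 5. The right local dimension

**Proposition 7.** *Let $q\in\overline{\mathscr U}$ and $q<M+1$.*

(a) *If $q\notin\mathscr U$, then $f_+(q)=0$.*

(b) *Suppose $q\in\mathscr U$ lies in only finitely many windows. Let $w$ be the longest stem whose window has $q$ in its interior. Then $f_+(q)\log q=G_w(q)$.*

*Proof.* (a) By (F2), $\alpha(q)=a^\infty$ for some word $a$. Fix $b\in(q,M+1)$ and $K$ with $\alpha(b)|_K\ne M^K$. For $r\in\mathscr U\cap(q,b)$, the sequence $\alpha(r)$ avoids $0^K$ by (F2), and does not begin with $a$ by (1). Lemma 1 gives $r-q\ge cb^{-|a|-K}$. So $\mathscr U$ misses a right neighbourhood of $q$.

(b) Take $r>q$ in $I_w$. Let $n$ be the first position at which $\alpha=\alpha(q)$ and $\beta=\alpha(r)$ differ, and put $a=\alpha|_n$. Since $\alpha$ is not periodic, (1) gives $\alpha\prec a^\infty\prec\beta$. Moreover,
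$$\alpha_{i+1}\dots\alpha_n\prec\beta_{i+1}\dots\beta_n\preceq\beta|_{n-i}=\alpha|_{n-i}\qquad(1\le i<n),$$
$$\sigma^ia^\infty\succ\sigma^i\alpha\succ\bar\alpha\succ\bar a^\infty\qquad(0\le i<n).$$
By (F1) and (F2), $a^\infty=\alpha(p)$ for some $p\in\overline{\mathscr U}\cap(q,r)$.

We claim that $w$ is the longest stem whose window contains $p$. Let $p\in I_v$. The sequences $\sigma^{|v|}a^\infty\succ\bar a^\infty$ both have period $n$, so they differ within $n$ letters. If $|v|>n$, then $\bar v^+$ begins with $\bar a$, and this contradicts (2). So $|v|\le n$, and $\alpha$ begins with $v$. As $q<p$, the point $q$ is interior to $I_v$. Thus $|v|\le|w|$.

Proposition 6 at $p$, together with (3), now gives
$$\frac{G_w(p)}{\log p}=f_-(p)\le\dim_H(\mathscr U\cap(q,p))\le\frac{G_w(p)}{\log q}.$$
Let $r\downarrow q$. Then $p\to q$, and $n\to\infty$ because $n$ determines $p>q$. Hence $\alpha(p)\to\alpha$, and Lemma 3(b) finishes the proof. ∎

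## 6. Proof of the theorem

**Suppose $q\in\mathscr C$.** Then $q$ lies in infinitely many windows. For $q=c_w$ this is Lemma 2(a). For the other points of $\mathscr C$, note that each child lies in the window of its parent and, by Lemma 2(b), has a longer stem.

By Lemma 2(b) again, $q$ is interior to windows $I_w$ with $|w|$ arbitrarily large. Inequality (3) and Lemma 3(a) give $f(q)\le\log2/(|w|\log q)$. Hence $f(q)=f_-(q)=0$.

**Suppose $q\in\overline{\mathscr U}\setminus\mathscr C$.** Starting at the root, pass to a child whose window contains $q$ for as long as possible. This stops because $q\notin\mathscr C$. It stops at $J_-$, because siblings have disjoint windows by Lemma 2(b) and maximality.

Let $w$ be the stem of $J_-$, and let $v$ be a longer stem with $q\in I_v$. If $v$ were not of the form $D^kw$, then by Lemma 2(c) the closure of $I_v$ would be a basic interval in $[c_w,q_R]$. (The exceptional stem is $D\epsilon$, so it does not arise.) This interval would lie in a child of $J_-$ whose window contains $q$, a contradiction.

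So $v=D^kw$, and $k$ is bounded because $q\ne c_w$. Thus $q$ lies in finitely many windows, and the longest of their stems is some $D^kw$ with $k\ge0$. Proposition 6 and Lemmas 3(c) and 4 give
$$0<f_-(q)\log q=G_{D^kw}(q)=G_w(q)=h(U_q(J_-)).$$
This proves (i) and the formula for $f_-$.

Now let $q<M+1$. If $q\in\mathscr U$, repeat the argument with the interiors of windows and Proposition 7(b). This gives $f_+(q)\log q=h(U_q(J_+))$. Since $U_q(J_-)\subset U_q(J_+)$, we get $f(q)=f_+(q)\ge f_-(q)>0$.

If $q\notin\mathscr U$, then $f_+(q)=0$ by Proposition 7(a). Since $\alpha(q)$ is periodic, $q$ is not the right endpoint of a basic interval. So $J_+=J_-$, and $f(q)=f_-(q)$ has the stated value. ∎

## Appendix. The two definitions of the first generation agree

Let $H(q)=h(U_q)$, a non-decreasing function. The following is due to Alcaraz Barrera, Baker and Kong [6].

**Proposition 8.** *The children of the root are exactly the maximal nondegenerate intervals on which $H$ is constant and positive.*

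*Proof.* Let $B$ be the set of $q\in(q_{KL},M+1]$ that lie in the window of no child of the root. Left endpoints of children have periodic expansions, while right endpoints and $q_{KL}$ do not. So the children are disjoint and their left endpoints lie in $B$. As in Section 6, a point of $B$ lies in finitely many windows, all with stems $D^k\epsilon$.

*Step 1: $B\subset\overline{\mathscr U}$.* Suppose $q\in B\setminus\overline{\mathscr U}$, and write $\alpha=\alpha(q)$. Take the least $n\ge0$ with $\sigma^n\alpha\preceq\bar\alpha$. For $i<n$, the equality $\alpha_{i+1}\dots\alpha_n=\bar\alpha|_{n-i}$ would give $\sigma^n\alpha\succ\sigma^{n-i}\bar\alpha\succeq\bar\alpha$. So $\alpha|_n$ is a stem, and its window contains $q$ by (2). It is therefore a prefix of $\theta=\alpha(q_{KL})\prec\alpha$. Then $\sigma^n\theta\prec\sigma^n\alpha\preceq\bar\alpha\prec\bar\theta$, contrary to (F2) and (F3).

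*Step 2: $H(p)<H(q)$ whenever $p<q\in B$.* Let $w$ be the longest stem with $q\in I_w$. We may assume $p\in I_w$. Lemmas 3 and 4 and Proposition 6 give $H(p)\le G_w(p)$ and $H(q)=G_w(q)>0$.

Form the graph whose vertices are the heights of the words beginning with $w$ that are legal for $q$, with one edge for each allowed letter. It is infinite, and strongly connected by Lemma 5. Since $\alpha(p)\prec\alpha(q)$, the sequences in $V_p(w)$ have bounded heights, so they stay in a finite subgraph. This is a proper subgraph of a finite strongly connected one, whose spectral radius is strictly larger by the Perron–Frobenius theorem. Hence $G_w(p)<G_w(q)$.

*Step 3: $H$ is constant and positive on each child $[q_L,q_R]$.* Let its stem be $v$, of length $n$. Apply Section 4 at $q_L\in B$. As $\alpha(q_L)$ has period $n$, the Rule shows that $n$ consecutive forced letters would force all later ones, contrary to Lemma 4. Thus $H(q_L)\ge(\log2)/n$.

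A sequence in $V_{q_R}$ is legal for $q_L$ until the first occurrence of $v$ or $\bar v$ begins. From there on it lies in $V_{q_R}(v)$ or its reflection. By Lemma 3(a),
$$H(q_R)\le\max\{H(q_L),(\log2)/n\}=H(q_L).$$

Finally, $H(q_{KL})=0$ by Lemmas 2(a) and 3. Suppose $p<q$ and $H(p)=H(q)>0$. By Step 2, $q\notin B$, so $q$ lies in the window $(q_L,q_R]$ of a child. Since $q_L\in B$, Step 2 also gives $p\ge q_L$. Together with Step 3, this proves the proposition. ∎

## References

1. P. Allaart, D. Kong, *Relative bifurcation sets and the local dimension of univoque bases*, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1809.00323.
2. C. Kalle, D. Kong, W. Li, F. Lü, *On the bifurcation set of unique expansions*, Acta Arith. 188 (2019), 367–399.
3. P. Allaart, S. Baker, D. Kong, *Bifurcation sets arising from non-integer base expansions*, J. Fractal Geom. 6 (2019), 301–341.
4. V. Komornik, D. Kong, W. Li, *Hausdorff dimension of univoque sets and Devil's staircase*, Adv. Math. 305 (2017).
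5. P. Allaart, D. Kong, *On the continuity of the Hausdorff dimension of the univoque set*, arXiv:1804.02879.
6. R. Alcaraz Barrera, S. Baker, D. Kong, *Entropy, topological transitivity, and dimensional properties of unique $q$-expansions*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1609.02122.
7. P. Allaart, *An algebraic approach to entropy plateaus in non-integer base expansions*, arXiv:1812.09446.
8. G. Tiozzo, *Topological entropy of quadratic polynomials and dimension of sections of the Mandelbrot set*, Adv. Math. 273 (2015).
9. P. Allaart, D. Kong, *Density spectrum of Cantor measure*, arXiv:2008.04474.
10. F. Hofbauer, *On intrinsic ergodicity of piecewise monotonic transformations with positive entropy*, Israel J. Math. 34 (1979).
11. B. Faller, C.-E. Pfister, *Computation of topological entropy via $\phi$-expansion, an inverse problem for the dynamical systems $\beta x+\alpha \bmod 1$*, arXiv:0806.0914.
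12. V. Climenhaga, D. Thompson, *Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors*, Israel J. Math. 192 (2012).
13. M. de Vries, V. Komornik, P. Loreti, *Topology of the set of univoque bases*, Topology Appl. 205 (2016).
14. V. Komornik, P. Loreti, *On the topological structure of univoque sets*, J. Number Theory 122 (2007).
15. V. Komornik, P. Loreti, *Subexpansions, superexpansions and uniqueness properties in non-integer bases*, Period. Math. Hungar. 44 (2002).
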